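\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\vp}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Il}{I_\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The flat limit of Gaussian interpolation]{On the flat limit of Gaussian
interpolation at scattered points in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $X=(x_j)$ is a separated subset of $\R^d$, and that $\lam>0$.
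Square-summable data $y$ on $X$ have a unique interpolant of the form
\[
\Il(y)(x)=\sum_j a_je^{-\lam|x-x_j|^2},\qquad (a_j)\in\ell_2 .
\]
Assume that these interpolants converge in $L_2(\R^d)$, for all data, as
$\lam\to0^+$. It is shown that $X$ is then a Riesz-basis sequence for a
canonical set $\Omega$, that $\Omega$ is a finite union of convex polytopes, and
that the limit is the interpolant bandlimited to $\Omega$. The set $\Omega$ is
singled out by a bandwidth-reducing property, and near any periodic set this
property is also sufficient for convergence. For $d\ge2$, the recovery theorem
of Schlumprecht and Sivakumar, known for Cartesian grids, is shown to fail as
soon as one point of $\Z^d$ is moved. It holds, however, for an
infinite-dimensional family of curvilinear grids. In the plane, these are the
only small square-summable perturbations of the lattice for which it holds.
\end{abstract}

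\maketitle

\section{Introduction}\label{S:1}

This paper deals with a question which goes back to Schoenberg: what becomes of
an interpolation process on an infinite set when its basis functions are made
flatter and flatter? On the line there is a satisfying answer. Suppose that the
exponentials $e^{-ix_j\xi}$ form a Riesz basis for $L_2[-\pi,\pi]$. Lyubarskii
and Madych \cite{LM} proved that every function bandlimited to $[-\pi,\pi]$ is
the limit of its spline interpolants at $(x_j)$ as the degree grows.
Schlumprecht and Sivakumar \cite{SS} proved the same for Gaussian interpolants
as the variance grows; the case $x_j=j$ is in \cite{BS}.

Our first motivation is that much less is known in several variables. In
\cite{SS} the theorem is carried over to the cube, but only for Cartesian
products of univariate sequences, and its authors point out that their proofs do
not reach general Riesz-basis sequences. Bailey, Schlumprecht and Sivakumar
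\cite{BSS} treat Riesz-basis sequences for convex bodies close to a ball, and
recover the functions bandlimited to a strictly smaller ball; see \cite{Ha,Le}
for other kernels. The method of \cite{BSS} recovers the whole band only if the
band is itself a ball. That case is now known to be void when $d\ge2$, by the
theorem of Ortega-Cerd\`a \cite{OC} and Wan \cite{Wa}. So two questions remain.
Does the theorem of \cite{SS} hold for every Riesz-basis sequence for the cube,
and if not, for which? And what can the limit be when the data sites are
arbitrary?

Our second motivation comes from finite sets. There, as Schaback \cite{Sc}
showed, Gaussian interpolants tend to the {\it least interpolant\/} of de Boor
and Ron \cite{BR}. This polynomial interpolation scheme has a
translation-invariant range, and it never raises the degree. We shall find that
both features have counterparts for infinite sets, with bandwidth in the role of
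degree, and that they now place severe restrictions on the data sites.

We need some terminology. The open ball in $\R^d$ with centre $a$ and radius $r$
is $B(a,r)$, and $B_r:=B(0,r)$. The Fourier transform is normalized so as to be
unitary, and the {\it spectrum\/} of a function is the support of its
distributional Fourier transform. If $S$ is bounded and measurable, then $PW_S$
consists of those $f\in L_2(\R^d)$ for which $\widehat f=0$ almost everywhere
outside $S$. Throughout, $X=(x_j)$ is a nonempty subset of $\R^d$ which is {\it
separated\/}, that is, $\inf_{j\ne k}|x_j-x_k|>0$. It is a {\it Riesz-basis
sequence for\/} $S$ if $(e^{-i\la x_j,\cdot\ra})$ is a Riesz basis for $L_2(S)$.
Equivalently, $f\mapsto f|_X$ is an isomorphism from $PW_S$ onto
$\ell_2=\ell_2(X)$.

Given $\lam>0$ and $y\in\ell_2$, the {\it Gaussian interpolant\/} is the unique
function
\[
\Il(y)(x)=\sum_j a_je^{-\lam|x-x_j|^2},\qquad (a_j)\in\ell_2,
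\]
which agrees with $y$ on $X$. For bandlimited $f$ we write $\Il(f):=\Il(f|_X)$.
We say that $X$ {\it has a flat limit\/} if $\Il(y)$ converges in $L_2(\R^d)$,
as $\lam\to0^+$, for every $y\in\ell_2$.

\begin{definition}
A bounded measurable set $\Omega\subset\R^d$ is a {\it Brillouin zone\/} of $X$
if
\begin{enumerate}
\item[(B1)] $X$ is a Riesz-basis sequence for $\Omega$, and
\item[(B2)] for every $r>0$, each function in $PW_{B_r}$ agrees on $X$ with a
function in $PW_{\Omega\cap B_r}$.
\end{enumerate}
\end{definition}

Thus (B2) says that interpolation from $PW_\Omega$ never raises the bandwidth.
If $X$ is a lattice, the Voronoi cell of the reciprocal lattice has both
properties, whence the name. If $d=1$ and $\Omega$ is a symmetric interval, then
(B2) follows from (B1), which is why it plays no part in \cite{LM} or \cite{SS}.
Our main result assumes nothing about $X$ except separation.

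\begin{theorem}\label{T:main}
The set $X$ has a flat limit if and only if it has a Brillouin zone $\Omega$ and
$\limsup_{\lam\to0^+}\|\Il\|_{\ell_2\to L_2}<\infty$. In that case the following
hold:
\begin{enumerate}
\item[(i)] $\Omega$ is unique up to null sets. It may be taken to be the
interior of a finite union of convex polytopes, and it is then symmetric and
star shaped about the origin.
\item[(ii)] If $f\in PW_\Omega$, then $\Il(f)\to f$ in $L_2(\R^d)$ and uniformly
on $\R^d$.
\item[(iii)] For every compact subset $K$ of the open set $\Omega$ there are
$C,c>0$ such that $\|f-\Il(f)\|_2+\|f-\Il(f)\|_\infty\le Ce^{-c/\lam}\|f\|_2$
for all $f\in PW_K$ and all small $\lam$.
\end{enumerate}
\end{theorem}

So, although the kernel is radial, the limiting band is always polyhedral. The
next theorem supplies examples, and removes the boundedness condition near each
of them.

\begin{theorem}\label{T:pert}
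Every finite union of translates of a full-rank lattice has a flat limit.
Moreover, if $X^0=(x_j^0)$ is any set which has a flat limit, and $\Omega$ is
its zone, then there is an $\vp>0$ with the following property. Let $X=(x_j)$ be
a Riesz-basis sequence for $\Omega$ such that $|x_j-x_j^0|\le\vp$ for all but
finitely many $j$. Then $\Il(f)\to f$ in $L_2(\R^d)$ for every $f\in PW_\Omega$
if and only if $X$ satisfies {\rm (B2)}.
\end{theorem}

We can now answer the question about the cube $Q:=(-\pi,\pi)^d$. Write $x^{(k)}$
for the $k$-th co-ordinate of $x$. If $d=2$, let $L_1=L_2$ be the diamond
\[
\Delta:=\{\xi:|\xi^{(1)}|+|\xi^{(2)}|\le\pi\},
\]
and if $d\ge3$, let $L_k:=\{\xi:|\xi|^2+2\pi\sum_{i\ne k}|\xi^{(i)}|\le\pi^2\}$.

\begin{theorem}\label{T:cube}
Let $d\ge2$. There is an $\vp>0$ for which the following hold:
\begin{enumerate}
\item[(i)] If $X\ne\Z^d$ differs from $\Z^d$ in finitely many points, then $X$
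has no flat limit. The same is almost surely true of $(j+u_j:j\in\Z^d)$, if the
$u_j$ are independent, identically distributed and nonconstant, with
$|u_j|\le a<1/2$.
\item[(ii)] For $1\le k\le d$, let $g_k$ be a real function with spectrum in
$L_k$ and $\|g_k\|_\infty\le\vp$. Then the set $X$ of real solutions of
\begin{equation}\label{E:grid}
\sin(\pi x^{(k)})=g_k(x),\qquad 1\le k\le d,
\end{equation}
is a Riesz-basis sequence for $Q$, and $\Il(f)\to f$ in $L_2(\R^d)$ and
uniformly, for every $f\in PW_Q$.
\item[(iii)] Let $d=2$ and $\sum_{j\in\Z^2}|x_j-j|^2\le\vp^2$. Then
$\Il(f)\to f$ in $L_2(\R^2)$ for every $f\in PW_Q$ if and only if $X$ is the
solution set of \eqref{E:grid} for some real $g_1,g_2\in PW_\Delta$.
\end{enumerate}
\end{theorem}

When each $g_k$ depends only on $x^{(k)}$, the set in (ii) is a Cartesian grid
of the kind treated in \cite{SS}. Riesz-basis sequences were built from zeros of
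entire functions of two variables, for another purpose, in \cite{LR}.

Section \ref{S:2} collects preliminary facts. In Section \ref{S:3} we show that
a flat limit gives rise to a Brillouin zone, and in Section \ref{S:4} that every
zone is polyhedral. The latter argument is related to that of \cite{OC}, where
an invariant vector in a Hilbert space of averages detects the boundary of the
band. Our band is at first only measurable, and (B2) is what forces its
regularity. Section \ref{S:5} completes the proofs of Theorems \ref{T:main} and
\ref{T:pert}; the operator equation used there descends from those of
\cite{LM,SS}. Section \ref{S:6} contains the proof of Theorem \ref{T:cube}, and
two questions which we leave open.

\section{Notations and basic facts}\label{S:2}

We work mostly with Fourier transforms, and regard $L_2(S)$ as a subspace of
$L_2(\R^d)$. The indicator function of $S$ is $\one_S$. The sampling operator
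and its adjoint are
\[
R\phi:=\Big((2\pi)^{-d/2}\!\int\phi(\xi)e^{i\la x_j,\xi\ra}\,d\xi\Big)_j,
\qquad
R^*a(\xi):=(2\pi)^{-d/2}\sum_ja_je^{-i\la x_j,\xi\ra},
\]
so that $R\widehat f=f|_X$. We recall the Plancherel--P\'olya inequality and the
multivariate form of Ingham's theorem (for the latter see, for example,
\cite{OU}).

\begin{proposition}\label{P:classical}
{\rm (i)} If $f\in PW_{B_\rho}$, then
$\sum_j\sup_{|x-x_j|\le1}|f(x)|^2\le C\|f\|_2^2$, where $C$ depends only on $d$,
$\rho$ and the separation of $X$.

{\rm (ii)} There is a number $\rho_0$ such that $R$ maps $L_2(B_{\rho_0})$ onto
$\ell_2$.
\end{proposition}

Let $R'$ be the sampling operator of a sequence $(x_j')$ with $|x_j-x_j'|\le1$.
Applying (i) to the partial derivatives of $f$, we obtain, for
$\phi\in L_2(B_\rho)$,
\begin{align}
\|(R-R')\phi\|_{\ell_2}&\le C\sup_j|x_j-x_j'|\,\|\phi\|_2,\label{E:pert2}\\
\|(R-R')\phi\|_{\ell_1}&\le C\Big(\sum_j|x_j-x_j'|^2\Big)^{1/2}\|\phi\|_2.
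\label{E:pert1}
\end{align}

Translating $\phi$ multiplies the entries of $R\phi$ by unimodular numbers. So
the norm of $R$ on $L_2(B(a,1))$ does not depend on $a$, and $R$ is bounded on
each of the spaces
\[
\cE:=L_2(e^{|\xi|^2}d\xi)\ \subset\ \cE_1:=L_2(e^{|\xi|}d\xi)\ \subset\
L_1(\R^d)\cap L_2(\R^d).
\]
For the same reason $V:=R^*\ell_2$ is a {\sl translation-invariant\/} space of
functions, and $\|R^*a\|_{L_2(B(b,1))}\le C\|a\|_{\ell_2}$ uniformly in $b$.

From now on we put $t:=1/(4\lam)$, assume that $t\ge1$, and let
$w_t(\xi):=e^{-t|\xi|^2}$. The Fourier transforms of the Gaussian sums with
square-summable coefficients make up the space $w_tV\subset\cE$. The positive
operator $Rw_tR^*$ is invertible by Proposition \ref{P:classical}(ii). Hence
$\Il(y)$ is well defined, and its Fourier transform, which we call $G_ty$, is
the only element of $w_tV$ with $RG_ty=y$.

\begin{proposition}\label{P:native}
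If $\phi\in L_2(B_r)$, then
\begin{equation}\label{E:native}
\int|G_tR\phi|^2e^{t|\xi|^2}\,d\xi\le e^{tr^2}\|\phi\|_2^2 .
\end{equation}
Moreover, $\|\one_{\{|\xi|>\rho_0+1\}}G_t\|_{\ell_2\to\cE}\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Write $G_tR\phi=w_tR^*a$ and $\psi:=\phi-G_tR\phi$. The inner product of $\psi$
and $G_tR\phi$ in $L_2(w_t^{-1}d\xi)$ is $\la R\psi,a\ra=0$, and this gives
\eqref{E:native}. Every $y$ equals $R\phi$ for some $\phi\in L_2(B_{\rho_0})$
with $\|\phi\|_2\le C\|y\|_{\ell_2}$. So the square of the last norm is at most
$C\exp(t\rho_0^2-(t-1)(\rho_0+1)^2)$.
\end{proof}

Thus it makes no difference whether the boundedness or the convergence of $G_t$,
as $t\to\infty$, is measured in $L_2(\R^d)$ or in $\cE$. Note also that
$\|f\|_2+\|f\|_\infty\le C\|\widehat f\|_\cE$.

\section{The range of the limit operator}\label{S:3}

The point of this section is that a very small translation of $V$ becomes, after
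multiplication by a very narrow Gaussian, a multiplication by a real
exponential.

\begin{theorem}\label{T:range}
Suppose that $t_n\to\infty$, and that $Jy:=\lim_nG_{t_n}y$ exists in $L_2(\R^d)$
for every $y\in\ell_2$. Then $X$ has a Brillouin zone $\Omega$, and $J$ is the
inverse of $R:L_2(\Omega)\to\ell_2$.
\end{theorem}

\begin{proof}
By Proposition \ref{P:native} the convergence takes place in $\cE$, so the
operators $G_{t_n}:\ell_2\to\cE$ are uniformly bounded, and $RJy=y$. Hence the
range $M$ of $J$ is closed, and $R:M\to\ell_2$ is an isomorphism. Letting
$t=t_n\to\infty$ in \eqref{E:native}, we find that
\begin{equation}\label{E:reducing}
JR\big(L_2(B_r)\big)\subset L_2(B_r),\qquad r>0.
\end{equation}
In particular $M\subset L_2(B_{\rho_0})$.

Fix $b\in\R^d$, and define
\[
U_t\phi(\xi):=\frac{w_t(\xi)}{w_t(\xi-b/t)}\,\phi(\xi-b/t)
=e^{-2\la b,\xi\ra+|b|^2/t}\phi(\xi-b/t).
\]
The operators $U_t:\cE\to\cE_1$ are uniformly bounded. They converge strongly to
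multiplication by $m_b(\xi):=e^{-2\la b,\xi\ra}$, as one sees by testing on
continuous functions of compact support. Since $V$ is translation invariant,
$U_t$ maps $w_tV$ into itself, and therefore
\[
U_tG_ty=G_tR\,U_tG_ty,\qquad y\in\ell_2 .
\]
Along $(t_n)$ we have $U_tG_ty\to m_bJy$ in $\cE_1$, so
$RU_tG_ty\to R(m_bJy)$ in $\ell_2$. It follows that $m_bJy=JR(m_bJy)\in M$.

By the Stone--Weierstrass Theorem, the span of the functions $m_b$ is dense in
$C(\overline{B}_{\rho_0})$. So the closed subspace $M$ of $L_2(B_{\rho_0})$ is
invariant under multiplication by every continuous function, and consequently
$M=L_2(\Omega)$ for some measurable $\Omega\subset B_{\rho_0}$. This proves
(B1), and (B2) is \eqref{E:reducing}.
\end{proof}

\section{The shape of a Brillouin zone}\label{S:4}

No Gaussians appear in this section. We assume that the Borel set $\Omega$ is a
Brillouin zone of $X$, and fix $c>0$ such that $\|R\phi\|^2\ge c\|\phi\|_2^2$ on
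$L_2(\Omega)$. For a bounded function $m$ of compact support let $A_m:=RmR^*$,
an operator on $\ell_2$, and write $A_S$ when $m=\one_S$. Let $P_r$ be the
orthogonal projection onto the closed subspace
$R(L_2(B_r))=R(L_2(\Omega\cap B_r))$. Then
\begin{equation}\label{E:gap}
cP_r\le A_{\Omega\cap B_r}\le A_{B_r}\le\|A_{B_\rho}\|\,P_r,\qquad r\le\rho,
\end{equation}
and, for $\phi\in L_2(\Omega\setminus B_r)$,
\begin{equation}\label{E:indep}
\|(1-P_r)R\phi\|^2=\inf_{\psi\in L_2(\Omega\cap B_r)}\|R(\phi-\psi)\|^2
\ge c\|\phi\|_2^2 .
\end{equation}
Both relations persist when $\Omega$ and the balls are translated by a common
vector, because this conjugates the operators by a diagonal unitary matrix.

Roughly speaking, $\xi$ lies outside $\Omega$ when the plane wave of frequency
$\xi$ can be matched on $X$ by waves of frequency smaller than $|\xi|$. Plane
waves are not square summable, so we begin by constructing a space which
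accommodates them.

Let $\chi_n$ be the multiple of $\one_{B_{1/n}}$ with unit norm, and let
$v_n:=R\chi_n$, a bounded sequence in $\ell_2$. Let $\cA$ be the separable
unital $C^*$-algebra generated by the operators $A_m$, $m\in C_c(\R^d)$. Along a
subsequence, $\la Tv_n,v_n\ra$ converges for every $T\in\cA$. The
Gelfand--Naimark--Segal construction \cite[Section 4.5]{KR} provides a
representation $T\mapsto\widetilde T$ of $\cA$ on a separable Hilbert space
$\cK$, and a cyclic vector $e$, such that
\[
\la\widetilde Te,e\ra=\lim_n\la Tv_n,v_n\ra,\qquad T\in\cA .
\]
The map $m\mapsto\widetilde A_m$ is linear and positive. By the Riesz
Representation Theorem, $\widetilde A_m=\int m\,dF$ for a measure $F$, defined
on bounded Borel sets, whose values are positive operators on $\cK$. Since
$\|F(S)z\|^2\le\|F(S)\|\la F(S)z,z\ra$, we have $F(S_n)\to F(S)$ strongly
whenever $\one_{S_n}\to\one_S$ pointwise and $\bigcup S_n$ is bounded. Let
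$\sigma:=\sum_i2^{-i}\la F(\cdot)z_i,z_i\ra$, where $(z_i)$ is an orthonormal
basis of $\cK$. This is a locally finite measure, and $F$ vanishes on its null
sets.

For $\xi\in\R^d$ define
\[
D_\xi:=\{\gamma:|\gamma+\xi|<|\xi|\},\qquad
S_\xi:=\{\gamma\ne0:|\gamma+\xi|=|\xi|\}.
\]
Let $\Pi_\xi$ be the orthogonal projection onto the closure of the range of
$F(D_\xi)$, and put
\[
\delta(\xi):=\|(1-\Pi_\xi)e\|^2 .
\]
None of these objects depends on $\Omega$. For $\gamma\ne0$, the set
$H_\gamma:=\{\xi:\gamma\in S_\xi\}$ is the hyperplane which bisects the segment
$[0,-\gamma]$ perpendicularly.

\begin{lemma}\label{L:delta}
{\rm (i)} $c\Pi_\xi\le F(D_\xi)$ for every $\xi$.

{\rm (ii)} $\delta\ge c$ almost everywhere on $\Omega$.

{\rm (iii)} $\delta=0$ almost everywhere outside $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $\xi\ne0$. Let $q_\vp(s):=s/(s+\vp)$, and let
$m\in C_c(D_\xi)$ with $0\le m\le1$. Choose $r<|\xi|$ such that $m$ is supported
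in $B_r-\xi$, and $m'\in C_c(D_\xi)$ with $\one_{B_r-\xi}\le m'\le1$. If $P$ is
the projection onto $R(L_2(B_r-\xi))$, then \eqref{E:gap} gives
\[
q_\vp(A_m)\le P\le c^{-1}A_{m'} .
\]
The two outer operators lie in $\cA$, so
$q_\vp(\widetilde A_m)\le c^{-1}F(D_\xi)$. Let $m\uparrow\one_{D_\xi}$, and then
$\vp\downarrow0$. The left side tends strongly to $\Pi_\xi$, and (i) follows.

If $\xi$ is a point of density of $\Omega$, then the part of $\chi_n$ outside
$(\Omega\setminus B_r)-\xi$ tends to zero in norm. By \eqref{E:indep},
\[
\la(1-q_\vp(A_m))v_n,v_n\ra\ge\|(1-P)v_n\|^2\ge c-o(1).
\]
Thus $\la(1-q_\vp(\widetilde A_m))e,e\ra\ge c$, and the same passage to the
limit yields (ii).

Turning to (iii), let $m\in C_c(\R^d)$ be nonnegative and equal to $1$ near the
origin. For $T\in\cA$ and large $n$,
\[
|\la Tv_n,v_n\ra|^2=|\la R^*Tv_n,\chi_n\ra|^2\le\la A_mTv_n,Tv_n\ra .
\]
As $e$ is cyclic, $|\la z,e\ra|^2\le\la\widetilde A_mz,z\ra$ for every
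$z\in\cK$. Shrinking the support of $m$, we get
\begin{equation}\label{E:atom}
|\la z,e\ra|^2\le\la F(\{0\})z,z\ra,\qquad z\in\cK .
\end{equation}
Next fix $\rho$. By \eqref{E:gap} there is a $C$ such that
$A_{B_r-\xi}\le CA_{(\Omega\cap B_r)-\xi}$ for all $\xi$ and all $r\le\rho$.
Integrate this inequality against a nonnegative $\theta\in C_c(\R^d)$. Both
sides then have continuous symbols, so we may apply the representation, and
Fubini's Theorem gives
\[
\int\theta(\xi)\la F(B_r-\xi)z,z\ra\,d\xi\le
C\int\theta(\xi)\la F((\Omega\cap B_r)-\xi)z,z\ra\,d\xi .
\]
Since $\cK$ is separable, it follows that, for almost every $\xi$,
\[
F(B_r-\xi)\le CF((\Omega\cap B_r)-\xi)\quad\text{for all rational }r\le\rho .
\]
Let $\xi\in B_\rho\setminus\Omega$ be such a point. Then $0\notin\Omega-\xi$,
and letting $r\downarrow|\xi|$ we obtain $F(\{0\})\le CF(D_\xi\cup S_\xi)$. Each
$H_\gamma$ is Lebesgue null, so $\sigma(S_\xi)=0$ for almost every $\xi$, again
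by Fubini's Theorem. For such $\xi$, \eqref{E:atom} shows that $e$ is orthogonal
to the kernel of $F(D_\xi)$, that is, $\delta(\xi)=0$.
\end{proof}

The lemma says that $\delta$ jumps by a fixed amount across the boundary of
$\Omega$. We now show that only finitely many atoms of $\sigma$ can be
responsible for these jumps.

\begin{theorem}\label{T:poly}
Up to null sets, $X$ has at most one Brillouin zone. This zone may be taken to
be the interior of a finite union of convex polytopes, and it is then symmetric
and star shaped about the origin.
\end{theorem}

\begin{proof}
By Lemma \ref{L:delta}, $\Omega=\{\delta>0\}$ up to a null set, and this proves
uniqueness. Fix $\rho$ such that $\Omega\subset B_{\rho/2}$.

{\it Step 1. There is an $\eta>0$ such that
$\sigma(D_\xi\triangle D_{\xi'})\ge\eta$ whenever $\xi,\xi'\in B_\rho$,
$\delta(\xi)\ge c$ and $\delta(\xi')=0$.}

Every sequence of linear functionals on a finite-dimensional real space has a
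subsequence whose signs converge pointwise. Indeed, unless infinitely many of
them vanish, we may normalize them and pass to a nonzero limit. The signs
converge off the kernel of this limit, and we continue by induction within the
kernel. Now $\gamma\in D_\xi$ means that $|\gamma|^2+2\la\gamma,\xi\ra<0$, and
this expression is linear in $(|\gamma|^2,\gamma)\in\R^{d+1}$.

So, if the claim were false, there would be sequences in $B_\rho$ with
$\delta(\xi_n)\ge c$ and $\delta(\xi_n')=0$, such that the indicators of
$D_{\xi_n}$ and $D_{\xi_n'}$ converge pointwise to those of sets $S$ and $S'$
with $\sigma(S\triangle S')=0$. Then $F(D_{\xi_n})$ and $F(D_{\xi_n'})$ have the
same strong limit. Lemma \ref{L:delta}(i) shows that $\Pi_\xi=q(F(D_\xi))$ for
the continuous function $q(s):=\min(s/c,1)$. Hence $\Pi_{\xi_n}$ and
$\Pi_{\xi_n'}$ also have the same strong limit, and
$\delta(\xi_n)-\delta(\xi_n')\to0$, a contradiction.

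{\it Step 2. If $\zeta\in B_\rho$ and $\sigma(S_\zeta)<\eta$, then $\one_\Omega$
is almost everywhere constant near $\zeta$.}

If $\xi,\xi'\in B(\zeta,\vp)$, then $D_\xi\triangle D_{\xi'}$ lies in the
bounded set
\[
\big\{\gamma\ne0:\big||\gamma|^2+2\la\gamma,\zeta\ra\big|\le2\vp|\gamma|\big\},
\]
which decreases to $S_\zeta$ as $\vp\downarrow0$. So Step 1 and Lemma
\ref{L:delta} apply.

{\it Step 3. Conclusion.} Choose a finite set $\Gamma$ of nonzero atoms of
$\sigma$ such that the other nonzero atoms in $B_{2\rho}$ have total mass less
than $\eta$. Let $\sigma_c$ be the nonatomic part of $\sigma$. The hyperplanes
$H_\gamma$, $\gamma\in\Gamma$, divide $\R^d$ into finitely many open convex
cells.

If $\gamma\ne\gamma'$, then $H_\gamma\cap H_{\gamma'}$ is empty or has
codimension two, so it misses the segment $[\xi,\xi']$ for almost every pair
$(\xi,\xi')$. The diagonal is $\sigma_c\times\sigma_c$-null. By Fubini's
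Theorem, almost every segment therefore meets $H_\gamma\cap H_{\gamma'}$ only
for a $\sigma_c\times\sigma_c$-null set of pairs $(\gamma,\gamma')$. This null
set contains $S_\zeta\times S_\zeta$ for each $\zeta$ on the segment, so
$\sigma_c(S_\zeta)=0$ for {\sl every\/} such $\zeta$. If $\xi,\xi'\in B_\rho$
lie in the same cell, it follows that $\sigma(S_\zeta)<\eta$ along the whole
segment. By Step 2, $\one_\Omega$ is almost everywhere constant in a
neighbourhood of the segment.

Thus $\one_\Omega$ is almost everywhere constant on the intersection of each
cell with $B_\rho$. A cell on which the constant is $1$ lies in $B_{\rho/2}$, by
convexity. We replace $\Omega$ by the interior of the union of the closures of
these cells.

Complex conjugation shows that $-\Omega$ is a zone as well, so $\Omega=-\Omega$.
Finally, $D_{s\xi}\subset D_\xi$ for $0<s<1$, whence
$\delta(s\xi)\ge\delta(\xi)$ and $s\Omega\subset\Omega$. As no $H_\gamma$ passes
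through the origin, $0\in\Omega$.
\end{proof}

\section{Convergence of $\Il$}\label{S:5}

Let $\Omega$ be a Brillouin zone of $X$, chosen as in Theorem \ref{T:poly}, and
let $J$ be the inverse of $R:L_2(\Omega)\to\ell_2$. Every $\phi\in L_2(\Omega)$
has a unique extension to a function in $V$, namely $E\phi:=R^*J^*\phi$. Taking
orthogonal complements in (B2), we see that
\begin{equation}\label{E:dual}
\text{if $h\in V$ vanishes on $\Omega\cap B_r$, then $h$ vanishes on $B_r$.}
\end{equation}
Put $E_t:=w_tEw_t^{-1}$. Then $E_t\phi$ is the unique extension of $\phi$ to a
function in $w_tV$. Our first lemma improves \eqref{E:dual} by means of a
translation.

\begin{lemma}\label{L:decay}
For every compact set $K\subset\Omega$ there are $C,c>0$ such that
$\|E_t\phi-\phi\|_\cE\le Ce^{-ct}\|\phi\|_2$ for all $\phi\in L_2(K)$.
\end{lemma}

\begin{proof}
Let $\zeta\in\Omega$ and $r:=|\zeta|$. We claim that there is an $\vp>0$ such
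that $B(\zeta,\vp)\subset\Omega$ and
\begin{equation}\label{E:strict}
E\phi=\phi\ \text{ on }B_{r+2\vp},\qquad\phi\in L_2(B(\zeta,\vp)).
\end{equation}
This is clear if $\zeta=0$. Otherwise choose $s,\kappa>0$ such that the balls of
radius $\kappa$ about $\zeta$ and $(1+s)\zeta$ lie in $\Omega$. The open ball
$B(-s\zeta,(1+s)r)$ contains $\overline B_r\setminus\{\zeta\}$. So, for some
$\vp\in(0,\kappa)$,
\[
B_{r+2\vp}\subset B(\zeta,\kappa)\cup B',\qquad\text{where }
B':=B(-s\zeta,(1+s)r-\vp).
\]
Given $\phi\in L_2(B(\zeta,\vp))$, let $h_0:=E[\phi(\cdot-s\zeta)]$. By
\eqref{E:dual}, $h_0$ vanishes on $B_{(1+s)r-\vp}$. The function
$h:=h_0(\cdot+s\zeta)$ belongs to $V$, equals $\phi$ on $B(\zeta,\kappa)$, and
vanishes on $B'$, as does $\phi$. Hence $h=\phi$ on $B_{r+2\vp}$. Applying
\eqref{E:dual} to $E\phi-h$ proves the claim.

Using \eqref{E:strict} for $w_t^{-1}\phi$, we obtain
\[
\|E_t\phi-\phi\|_\cE\le C\exp\big(t(r+\vp)^2-(t-1)(r+2\vp)^2\big)\|\phi\|_2 .
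\]
Finitely many of the balls $B(\zeta,\vp)$ cover $K$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If $X$ has a flat limit, then it has a zone by Theorem \ref{T:range}, and the
norms stay bounded by the Uniform Boundedness Principle. Conversely, assume
these two conditions. Assertion (i) is Theorem \ref{T:poly}. If
$\phi\in L_2(\Omega)$, then $G_tRE_t\phi=E_t\phi$, so that
\[
G_tR\phi-\phi=(1-G_tR)(E_t\phi-\phi).
\]
The operators $1-G_tR$ are uniformly bounded on $\cE$ for large $t$, so Lemma
\ref{L:decay} yields (iii). Functions of compact support in $\Omega$ are dense
in $L_2(\Omega)$, whence (ii). By (B1), assertion (ii) implies that $X$ has a
flat limit.
\end{proof}

We turn to Theorem \ref{T:pert}, beginning with its first sentence.

\begin{proposition}\label{P:periodic}
Let $\Lambda$ be a full-rank lattice, and let $a_1,\dots,a_n$ be distinct modulo
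$\Lambda$. Then $X=\Lambda+\{a_1,\dots,a_n\}$ has a flat limit.
\end{proposition}

\begin{proof}
Let $\Lambda^*:=\{\gamma:\la\gamma,\Lambda\ra\subset2\pi\Z\}$, and let $W$ be a
bounded fundamental domain for $\Lambda^*$. The vectors
$v_\gamma:=(e^{i\la\gamma,a_m\ra})_{m=1}^n$, $\gamma\in\Lambda^*$, span $\C^n$,
since distinct characters are linearly independent. Given $y\in\ell_2$,
Parseval's identity provides a $Y\in L_2(W;\C^n)$ such that $R\phi=y$ means
$\sum_\gamma\phi(\xi+\gamma)v_\gamma=Y(\xi)$ for almost every $\xi\in W$.
Functions in $V$ have the form $h(\xi+\gamma)=v_\gamma^*b(\xi)$ with
$b(\xi)\in\C^n$. Therefore
\[
G_ty(\xi+\gamma)=w_t(\xi+\gamma)\,v_\gamma^*
\Big(\sum_{\gamma'}w_t(\xi+\gamma')v_{\gamma'}v_{\gamma'}^*\Big)^{-1}Y(\xi).
\]
Let $S$ range over the $n$-element subsets of $\Lambda^*$ for which
$d_S:=|\det(v_\gamma)_{\gamma\in S}|\ne0$. Let $u_S$ be the solution of
$\sum u(\gamma)v_\gamma=Y(\xi)$ supported on $S$, so that
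$\|u_S\|\le C|Y(\xi)|/d_S$. Cramer's Rule and the Cauchy--Binet formula give the
identity (cf.\ \cite{BT})
\[
\big(G_ty(\xi+\gamma)\big)_\gamma=\sum_Sp_Su_S,\qquad
p_S:=\frac{d_S^2e^{-t\beta_S}}{\sum_{S'}d_{S'}^2e^{-t\beta_{S'}}},\quad
\beta_S:=\sum_{\gamma\in S}|\xi+\gamma|^2 .
\]
For fixed $\xi$, each $p_S$ lies in $[0,1]$ and converges as $t\to\infty$. Fix
one set $S_0$. For all but finitely many $S$ we have $\beta_S\ge\beta_{S_0}$
throughout $W$, and then
\[
p_S/d_S\le d_Sd_{S_0}^{-2}e^{-(\beta_S-\beta_{S_0})},\qquad t\ge1.
\]
The sum of these bounds is bounded on $W$. So $\sum_Sp_Su_S$ converges as
$t\to\infty$, and its norm is at most $C|Y(\xi)|$. The Dominated Convergence
Theorem finishes the proof.
\end{proof}

For the perturbation result we need a criterion for boundedness. Fix $\rho$ with
$\Omega\subset B_{\rho-1}$, put $D:=B_\rho\setminus\Omega$, and define operators
from $L_2(\Omega)$ to $L_2(D)$ by
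\[
T:=\one_DE,\qquad T_t:=\one_DE_t .
\]
Note that $T^*$ is the restriction of $JR$ to $L_2(D)$. Let $H$ denote
multiplication by $|\xi|^2$. For any bounded $A:L_2(\Omega)\to L_2(D)$ set
\[
\Phi_t(A):=\frac1\pi\int_\R e^{-isH}Ae^{isH}\,\frac{t\,ds}{s^2+t^2},
\]
so that $\|\Phi_t(A)\|\le\|A\|$.

\begin{lemma}\label{L:Phi}
{\rm (i)} If $A$ has finite rank, then $\|\Phi_t(A)\|\to0$ as $t\to\infty$.

{\rm (ii)} $T_t=\Phi_t(T)$, and $T_t\to0$ strongly.

{\rm (iii)} $\limsup_t\|G_t\|<\infty$ if and only if the operators $1+T_tT^*$
have uniformly bounded inverses on $L_2(D)$ for large $t$.
\end{lemma}

\begin{proof}
(i) The map $\Phi_t$ multiplies the square-integrable kernel of $A$ by
$\exp(-t\,||\xi|^2-|\xi'|^2|)$, which tends to zero almost everywhere.

(ii) The function $z\mapsto e^{-zH}Te^{zH}$ is entire and of exponential type,
and its norm on the imaginary axis is $\|T\|$. Divide $B_\rho$ into the shells
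$k\vp\le|\xi|^2<(k+1)\vp$. By \eqref{E:dual}, $T$ maps a function supported in
one shell to a function which vanishes on all the inner ones. So
$\|e^{-zH}Te^{zH}\|\le C_\vp e^{\vp z}$ for $z>0$ and every $\vp>0$. By the
Phragm\'en--Lindel\"of Principle the function is bounded in the right
half-plane, and Poisson's formula gives $T_t=\Phi_t(T)$. In particular
$\|T_t\|\le\|T\|$, and strong convergence follows from Lemma \ref{L:decay}.

(iii) As $\Omega\subset B_{\rho-1}$, the part of $E_t$ outside $B_\rho$ tends to
zero in the norm of operators from $L_2(\Omega)$ to $\cE$. Thus the $E_t$ are
uniformly bounded, and
\[
M_t:=JRE_t=1+T^*T_t+o(1)
\]
in norm. The unique solvability of the interpolation problem shows that $M_t$ is
invertible on $L_2(\Omega)$, with
\[
M_t^{-1}=\one_\Omega G_tR\qquad\text{and}\qquad G_t=E_tM_t^{-1}J.
\]
So $G_t$ stays bounded precisely when $1+T^*T_t$ has uniformly bounded inverses
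for large $t$. The identity $(1+AB)^{-1}=1-A(1+BA)^{-1}B$ allows us to
interchange the two factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pert}]
The first assertion is Proposition \ref{P:periodic}. If $\Il(f)\to f$ on
$PW_\Omega$, then (B2) holds by Theorem \ref{T:range}. Suppose, conversely, that
$\Omega$ is a zone of $X$. By Theorem \ref{T:main} it suffices to bound $G_t$.
The superscript $0$ will refer to $X^0$, and the constants in $O(\vp)$ will
depend on $X^0$ alone.

By \eqref{E:pert2}, the operator $R$ on $L_2(B_\rho)$ differs by an operator of
finite rank from some $R^1=R^0+O(\vp)$. If $\vp$ is small, then
$R^1:L_2(\Omega)\to\ell_2$ has an inverse $J^1=J^0+O(\vp)$, and
$J-J^1=J(R^1-R)J^1$ has finite rank. Consequently
\[
T=T^0+A+N,\qquad\|A\|=O(\vp),\quad N\text{ of finite rank}.
\]
Lemma \ref{L:Phi} applies to both $X$ and $X^0$. It shows that
$T_t=T_t^0+O(\vp)+o(1)$ in norm. It also shows that $\|T_tN^*\|\to0$, because
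$T_t\to0$ strongly. Hence
\[
1+T_tT^*=1+T_t^0(T^0)^*+O(\vp)+o(1).
\]
The operators $1+T_t^0(T^0)^*$ have uniformly bounded inverses for large $t$. If
$\vp$ is small enough, the same is true of $1+T_tT^*$, and Lemma
\ref{L:Phi}(iii) completes the proof.
\end{proof}

\section{Perturbations of the integer lattice}\label{S:6}

We now prove the three parts of Theorem \ref{T:cube} in turn. For $X=\Z^d$ and
the band $Q$, the operator $JR$ is the periodization
\[
P\phi:=\one_Q\sum_{n\in\Z^d}\phi(\cdot+2\pi n).
\]
It maps $L_2(B_r)$ into $L_2(Q\cap B_r)$, so $Q$ is the zone of $\Z^d$.

By a {\it weak limit\/} of $X$ we mean, following Beurling, a limit of
translates of $X$ in the sense of vague convergence of counting measures.

\begin{lemma}\label{L:weak}
A Brillouin zone of $X$ is a Brillouin zone of every weak limit of $X$.
\end{lemma}

\begin{proof}
It is well known that (B1) passes to weak limits; see, for example,
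\cite[Section 3]{OC}. Given (B1), condition (B2) is equivalent to the
inequalities
\[
\int_{B_r}|R^*a|^2\le C_r\int_{\Omega\cap B_r}|R^*a|^2,\qquad r>0,
\]
for finitely supported $a$. Indeed, one implication is \eqref{E:gap}, and the
other follows on taking orthogonal complements. These inequalities are
unaffected by translating $X$, and each involves only finitely many points, so
they pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cube}{\rm(i)}]
Suppose that $X$ differs from $\Z^d$ in finitely many points, and has a zone. As
$\Z^d$ is a weak limit of $X$, this zone is $Q$, by Lemma \ref{L:weak} and
Theorem \ref{T:poly}. Fix $r\in(\pi,\pi\sqrt2)$, and let
$f(x):=\psi(x)\sin(\pi x^{(k)})$ with $\psi\in PW_{B_{r-\pi}}$. By (B2), $f$
agrees on $X$ with some $g\in PW_{Q\cap B_r}$. Then $g$ vanishes at all but
finitely many points of $\Z^d$, so $\widehat g$ is a trigonometric polynomial on
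$Q$. This polynomial vanishes on $Q\setminus\overline B_r$, which is open and
nonempty because $d\ge2$. Hence $g=0$, and $f$ vanishes on $X$. Since $\psi$ and
$k$ are arbitrary, $X\subset\Z^d$, and (B1) forces $X=\Z^d$.

In the random case, let $u\ne u'$ be points in the support of the common
distribution. Almost surely there is, for each $n$, a cube of side $n$ in which
the central displacement is within $1/n$ of $u'$, and all the others are within
$1/n$ of $u$. So $(\Z^d\setminus\{0\})\cup\{u'-u\}$ is a weak limit, and we have
just seen that this set has no zone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cube}{\rm(ii)}]
Bernstein's inequality gives $|\nabla g_k|\le\pi\vp$. On the cube
$j+[-1/2,1/2]^d$, $j\in\Z^d$, the system \eqref{E:grid} reads
\[
x^{(k)}=j^{(k)}+\pi^{-1}\arcsin\big((-1)^{j^{(k)}}g_k(x)\big),\qquad1\le k\le d.
\]
For small $\vp$ the right side is a contraction. So there is exactly one
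solution $x_j$ in each cube, and $|x_j-j|=O(\vp)$. Then (B1) holds for $Q$ by
\eqref{E:pert2}. In view of Theorems \ref{T:pert} and \ref{T:main} it remains to
verify (B2), and only the radii $\pi<r<\pi\sqrt d$ need attention.

Up to null sets, the complement of $Q$ is the disjoint union of the regions
\[
C_k^\pm:=\{\xi:\pm\xi^{(k)}=\max_i|\xi^{(i)}|>\pi\}.
\]
For any function $f$, \eqref{E:grid} implies that
\begin{equation}\label{E:step}
f=e^{\mp2\pi ix^{(k)}}f\pm2ig_ke^{\mp\pi ix^{(k)}}f\qquad\text{on }X.
\end{equation}
Let $W:=B_r$ if $d\ge3$. If $d=2$, let $W$ be the diamond
$|\xi^{(1)}|+|\xi^{(2)}|\le\pi+\sqrt{r^2-\pi^2}$. We claim that both terms on
the right of \eqref{E:step} belong to $PW_W$ when $f\in PW_{W\cap C_k^\pm}$.
This is plain for the first term. For the second we take the upper sign, and
consider $\xi\in C_k^+$, $\kappa\in L_k$ and the $k$-th unit vector $e_k$. If
$d=2$, the $\ell_1$-norm of $\xi-\pi e_k+\kappa$ is at most that of $\xi$. If
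$d\ge3$, put $a:=\xi^{(k)}-\pi$ and $s:=\sum_{i\ne k}|\kappa^{(i)}|$. Then
\[
|\xi-\pi e_k+\kappa|^2-|\xi|^2\le
(|\kappa|^2+2\pi s-\pi^2)+2a(\kappa^{(k)}+s-\pi)\le0,
\]
because $2\pi s\le\pi^2-|\kappa|^2\le2\pi(\pi-|\kappa^{(k)}|)$. This proves the
claim.

Now split the Fourier transform of $f\in PW_W$ according to $Q$ and the regions
$C_k^\pm$. Leave the first piece alone, and apply \eqref{E:step} to the others.
We obtain operators $L$ and $S$ on $PW_W$ such that $f=Lf+Sf$ on $X$. Here $S$
collects the terms containing a $g_k$, so $\|S\|=O(\vp)$, whilst $\|L\|\le2d+1$.
There is an $n$, depending only on $d$, such that $L^n$ maps $PW_W$ into
$PW_{W\cap Q}$. Iteration gives $f=L^nf+S'f$ on $X$, where
$S':=\sum_{i<n}SL^i$ has norm $O(\vp)$. Hence, for small $\vp$, $f$ agrees on
$X$ with
\[
L^n(1-S')^{-1}f\in PW_{W\cap Q}.
\]
For $d\ge3$ this is (B2). For $d=2$ it implies (B2), since
$B_r\setminus Q\subset W$ and $W\cap Q\subset\overline B_r$.
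\end{proof}

For the converse in the plane, we compare $X$ with the curvilinear grid obtained
by discarding the frequencies outside the diamond.

\begin{proof}[Proof of Theorem \ref{T:cube}{\rm(iii)}]
All constants in this proof are absolute. Put $u:=(x_j-j)$, so that
$\|u\|_{\ell_2}\le\vp$. For small $\vp$, $X$ is a Riesz-basis sequence for $Q$.
Let $g_k\in PW_Q$ be the function which interpolates the square-summable
sequence $(\sin\pi x_j^{(k)})$ on $X$. It is real, and
$\|g_k\|_\infty\le C\|g_k\|_2=O(\vp)$. So $X$ is the solution set of
\eqref{E:grid} for this pair, and for no other pair in $PW_Q$. If
$g_1,g_2\in PW_\Delta$, then part (ii) applies, once $\vp$ is small enough.

Suppose conversely that $\Il(f)\to f$ on $PW_Q$, so that $Q$ is the zone of $X$.
Define real functions $g_k'\in PW_\Delta$ by
$\widehat{g_k'}:=\one_\Delta\widehat{g_k}$, and let
$\theta:=\sum_k\|g_k-g_k'\|_2$. We must show that $\theta=0$. Let
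$X'=(j+u_j')$ be the grid which part (ii) associates to $(g_1',g_2')$, and let
$R',J'$ be its operators. Its zone is also $Q$. Subtracting the equations for
$x_j$ and $x_j'$ gives
\[
|u_j-u_j'|\le C\sum_k|(g_k-g_k')(x_j)|+C\vp|u_j-u_j'|,
\]
so $\|u-u'\|_{\ell_2}\le C\theta$ by Proposition \ref{P:classical}(i).

Let $R^0,J^0$ be the operators of $\Z^2$. Clearly $J^0$ maps $\ell_1$ boundedly
into $L_\infty(Q)$. By \eqref{E:pert1}, so does $J=J^0-J^0(R-R^0)J$. The
identity $JR-J'R'=J(R-R')(1-J'R')$ and \eqref{E:pert1} now give the first of the
estimates
\begin{equation}\label{E:sup}
\|(JR-J'R')\phi\|_\infty\le C\theta\|\phi\|_2,\qquad
\|(JR-P)\phi\|_\infty\le C\vp\|\phi\|_2,
\end{equation}
for $\phi\in L_2(B_{3\pi})$. The second is proved in the same way, with $\Z^2$
in place of $X'$.

For $|s|\le\pi$, let $\tau_s$ denote translation by $(0,s)$, and let
$r(s):=\sqrt{\pi^2+s^2}$. Choose $\psi\in PW_{B_1}$ with $\psi(0)=1$. The
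function $\psi(x/n)e^{isx^{(2)}}\sin(\pi x^{(1)})$ lies in $PW_{B_{r(s)+1/n}}$,
and its samples on $X$ tend in $\ell_2$ to $R\tau_s\widehat{g_1}$ as
$n\to\infty$. By (B2), $JR\tau_s\widehat{g_1}$ vanishes outside $B_{r(s)}$. The
same holds for $J'R'\tau_s\widehat{g_1'}$. Writing
$\omega:=\widehat{g_1}-\widehat{g_1'}$, we therefore have
\[
0=P\tau_s\omega+(JR-P)\tau_s\omega+(JR-J'R')\tau_s\widehat{g_1'}
\qquad\text{on }Q\setminus B_{r(s)}.
\]
By \eqref{E:sup}, $|P\tau_s\omega|\le C\vp\theta$ almost everywhere on that set.
As $\omega$ is supported in $Q$, this means that $|\omega(\kappa)|\le C\vp\theta$
for almost every $\kappa\in Q$ satisfying
\begin{equation}\label{E:reach}
\kappa+(0,s)\in Q\setminus\overline B_{r(s)} .
\end{equation}

Every $\kappa\in Q\setminus\Delta$ satisfies \eqref{E:reach} for some rational
$s$. Indeed, if $\kappa^{(2)}>0$, say, then $|\kappa^{(1)}|>\pi-\kappa^{(2)}$,
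and any $s$ slightly smaller than $\pi-\kappa^{(2)}$ will do. Since $\omega$
vanishes on $\Delta$, we conclude that $\|g_1-g_1'\|_2\le C\vp\theta$.
Interchanging the co-ordinates gives the same bound for $g_2-g_2'$. Thus
$\theta\le C\vp\theta$, and $\theta=0$ when $\vp$ is small.
\end{proof}

We end with two questions which our arguments do not settle. Theorem
\ref{T:main} characterizes the existence of a flat limit by two conditions, and
we do not know whether either implies the other in general. First, does a
Brillouin zone always force the norms of $\Il$ to stay bounded? This is so for
$d=1$, by Theorem \ref{T:poly} and \cite{SS}, and it is so under the hypotheses
of Theorem \ref{T:pert}. In general, Lemma \ref{L:Phi} reduces it to the uniform
invertibility of $1+T_tT^*$. Secondly, does boundedness alone produce a zone?
The proof of Theorem \ref{T:range} uses convergence in norm, and does not apply
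to a weak limit of the operators $G_t$.

\end{document}
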